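\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Unanimity on smoothed expanders]{Majority dynamics on smoothed expanders and random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In majority dynamics, every vertex of a graph is Red or Blue, and each day all vertices simultaneously take the color of most of their neighbors. Goel and Sah recently proved that on $G(n,p)$ with $pn\ge n^{\eps}$, a uniformly random coloring becomes unanimous within a bounded number of days.

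We show that this is a property of expanders in general. Take any graph of degree $d\ge n^\eps$ whose nontrivial eigenvalues are $O(\sqrt d)$, and any coloring. Delete a small constant fraction of the edges at random, and let $k$ random vertices choose their colors by a coin toss, where $k\to\infty$ arbitrarily slowly. Then unanimity is reached within $O(1/\eps)$ days with high probability. The random deletion cannot be omitted, and the eigenvalue condition is optimal up to a factor $\sqrt{\log n}$. For independent initial colors, a bias of $n^{-1/2}\operatorname{polylog} n$ decides the winner.

The same results hold for random $d$-regular graphs with $n^\eps\le d\le n^{2/3}$. The proof is short and uses no graph enumeration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Majority dynamics}

Majority dynamics is one of the simplest models of opinion formation in a network.

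\begin{definition}
Let $G$ be a graph on a set $V$ of $n$ vertices, each colored Red or Blue on day $0$. On day $t+1$, a vertex takes the color that more than half of its neighbors had on day $t$. If there is no such color, it keeps its own. A color \emph{wins}, and the process reaches \emph{unanimity}, when all vertices have that color.
\end{definition}

\subsection{Unanimity from a nearly balanced start}

Tran and Vu \cite{TVdense} discovered the ``Power of Few'': on a dense Erd\H os--R\'enyi graph $G(n,p)$, a constant lead makes Red very likely to win. In \cite{TVsparse} they showed that above the connectivity threshold it is enough to have $n/2+\Delta$ Red vertices with $p\Delta\ge10$ and $p\Delta^2\to\infty$. They conjectured that the second condition alone suffices.

Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that a uniformly random coloring of $G(n,p)$ becomes nearly unanimous whenever $d=pn\to\infty$. Their heuristic is that a small lead grows by a factor of order $\sqrt d$ every day. Unanimity was proved for $d\gg n^{1/2}$ by Fountoulakis, Kang and Makai \cite{FKM}, for $d\gg n^{2/5}\log n$ by Chakraborti, Kim, Lee and Tran \cite{CKLT}, and for $d$ down to about $n^{1/3}$ by Kim and Tran \cite{KT} and Jaffe \cite{Jaffe}. Goel and Sah \cite{GS} then reached every $d\ge n^\eps$. They follow the lead to high precision, using asymptotic enumeration of graphs by degree sequence. This depends on all pairs of vertices being exchangeable.

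Much less is known on other networks. On $d$-regular expanders, Mossel, Neeman and Tamuz \cite{MNT} proved unanimity when the initial bias is at least $C/\sqrt d$; see \cite{Zehmakan,Shang} for related results with a biased start. When $d$ is a large constant and the girth tends to infinity, any fixed negative power of $d$ suffices \cite{KM,MNT}. A uniformly random coloring has a bias of order only $n^{-1/2}$. Whether this is enough on a random regular graph of large or growing degree is asked in \cite{FKM}.

Which networks turn a balanced coloring into a unanimous one? We show that at polynomial degree, optimal expansion and a little randomness are enough.

\subsection{Main results}

Let $J$ be the all-ones matrix and let $\|\cdot\|$ denote the Euclidean or the operator norm. Fix constants $K\ge1$ and $\eps,\eta\in(0,1)$.

\begin{definition}\label{def:smooth}
Let $G$ contain each pair $uv$ independently with probability $p_{uv}$, and let $P=(p_{uv})$, with zero diagonal. We call $G$ a \emph{smoothed expander} of degree $d$ if $n^\eps\le d\le n$ and the following hold.
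\begin{enumerate}
\item[(E)] The row sums of $P$ lie in $[d/2,2d]$, and $\|P-\frac dnJ\|\le K\sqrt d$.
\item[(S)] There are $d'\ge\eta d$ and a symmetric matrix $W$ such that $0\le W_{uv}\le p_{uv}(1-p_{uv})$ and $\|W-\frac{d'}nJ\|\le K\sqrt d$.
\end{enumerate}
\end{definition}

Condition (E) is expansion, and (S) says that the randomness is spread over the graph. If all $p_{uv}\le1-\eta$, then (S) follows from (E) with $W=\eta P$. Here are three examples, in which an \emph{$(n,D,\mu)$-graph} is a $D$-regular graph on $n$ vertices with all nontrivial eigenvalues in $[-\mu,\mu]$.
\begin{itemize}
\item The graph $G(n,p)$ with $n^{\eps-1}\le p\le1-\eta$.
\item Any $(n,D,\mu)$-graph with each edge kept with probability $p$, where $n^\eps/D\le p\le\min\{1-\eta,K^2D/\mu^2\}$. For instance, take a Ramanujan graph of polynomial degree and delete one percent of its edges at random.
\item Any $(n,D,O(\sqrt D))$-graph with $n^\eps\le D\le n/2$, with each missing edge added with probability $0.01D/n$. This is the random perturbation model of \cite{BFM}. Here one takes $W_{uv}=p_{uv}(1-p_{uv})$.
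\end{itemize}

\begin{theorem}[Unanimity from any coloring]\label{thm:main}
Fix any coloring of $V$, and let $k=k(n)\le n$ tend to infinity. Let each vertex independently, with probability $k/n$, replace its color by the outcome of a fair coin. Independently of this, draw a smoothed expander $G$ of degree $d$. Then with probability $1-o(1)$, majority dynamics on $G$ reaches unanimity by day $3\log_dn+4$.

If $k=n$, so that the initial coloring is uniformly random, unanimity is reached by day $2\log_dn+4$ with probability $1-o(1)$.
\end{theorem}

The fixed coloring may be exactly balanced, and it may be designed with full knowledge of $P$. A few undecided voters are still enough to end the stalemate. Our second theorem identifies the winner.

\begin{theorem}[A small bias wins]\label{thm:winner}
Let $G$ be a smoothed expander of degree $d$. Color each vertex Red with probability $(1+\theta)/2$, independently of the other vertices and of $G$, where
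\[
\theta\ge n^{-1/2}(\log n)^{5+1/\eps}.
\]
Then with probability $1-o(1)$, Red wins by day $2\log_dn+4$.
\end{theorem}

This is optimal up to the logarithmic factor. Indeed, if $\theta=O(n^{-1/2})$, the coloring is contiguous to the uniform one, so Blue wins with probability bounded away from $0$. By monotonicity, Theorem \ref{thm:winner} also holds when the Red camp is a uniformly random set of size $n/2+\Delta$ with $\Delta\ge\sqrt n(\log n)^{5+1/\eps}$.

Our third theorem answers the question from \cite{FKM} in a range of polynomial degrees.

\begin{theorem}[Random regular graphs]\label{thm:regular}
Theorems \ref{thm:main} and \ref{thm:winner} also hold when $G$ is a uniformly random $d$-regular graph with $n^\eps\le d\le n^{2/3}$.
\end{theorem}

\begin{remark}[The hypotheses are needed]\label{rem:sharp}
Let $H$ be an $(n/2,D,O(\sqrt D))$-graph with $n^\eps\le D=o(n)$. Let $H'$ be an $r$-regular graph on the same vertices that shares no edge with $H$. (For even $r=o(n)$, Dirac's theorem provides one.) Take two layers, each a copy of $V(H)$. For $uv\in E(H)$ join both copies of $u$ to both copies of $v$, and put a copy of $H'$ inside each layer. The result is an $(n,2D+r,O(\sqrt D+r))$-graph. Color one layer Red and the other Blue. Every vertex then agrees with its neighborhood by a margin of exactly $r$.

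Take $r\approx\sqrt D$ and $k=o(r)$. With high probability the layer coloring is restored on day $1$ and then never changes. So Theorem \ref{thm:main} is false without (S).

Now take $r\approx C\sqrt{D\log n}$ with $C$ large, and keep each edge with probability $1/2$. By Hoeffding's inequality all margins exceed $r/4$ with high probability, and the same conclusion follows. So the bound $K\sqrt d$ in Definition \ref{def:smooth} cannot be replaced by $C\sqrt{d\log n}$.
\end{remark}

\subsubsection*{Notation for asymptotics}
We assume throughout that $n$ is large. The letters $c$ and $C$, and the constants in $O(\cdot)$, are positive and may change from line to line. They may depend on $K,\eps,\eta$, on the day under consideration, and on constants fixed earlier in the argument. They never depend on $n$, $d$, $P$ or the initial coloring.

\subsection{Relations with earlier work}

For $G(n,p)$ and $k=n$, Theorem \ref{thm:main} is due to Goel and Sah \cite{GS}, and we claim only a new proof. On that graph they also show that a lead of order $\sqrt n$ wins, which is sharper than Theorem \ref{thm:winner}. For general smoothed expanders and for random regular graphs we know of no earlier proof of unanimity from an unbiased start at small polynomial degrees.

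As in \cite{GS}, we sort vertices by their color histories, and the growth factor $\sqrt d$ is the one predicted in \cite{BCOTT}. The final contraction (Lemma \ref{lem:contract}) is the known spectral argument of \cite{MNT,CKLT,TVsparse}. The switchings in Section \ref{sec:regular} follow the local resampling of \cite{BHY}.

The difference from \cite{GS} is that we never compute the lead. We show that while the process stays balanced, recoloring one typical Blue vertex changes at least $cd^{t/2}$ colors on day $t$, up to a saturation point. But a bounded monotone function of $k$ fair coins has total influence $O(\sqrt k)$. So the process cannot stay balanced for long. This argument tolerates the loss of a constant factor each day, which is why it needs no symmetry in the graph.

\subsection{Open questions}

Our constants deteriorate very quickly with the number of days. We therefore do not settle the conjecture of \cite{BCOTT} for $d=n^{o(1)}$, and we do not reach the lead $p^{-1/2}$ conjectured in \cite{TVsparse}. Two further questions arise from our results.

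\begin{question}
Does a uniformly random coloring reach unanimity with high probability on every $(n,d,O(\sqrt d))$-graph with $d\ge n^\eps$, without any random perturbation?
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold with $k=0$?
\end{question}

Sections \ref{sec:main}, \ref{sec:winner} and \ref{sec:regular} prove the three theorems in order. The published results that we use are stated in Appendix \ref{sec:tools}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Overview}

We use the following notation.
\begin{itemize}
\item $A$ is the adjacency matrix of $G$, and $\Gamma(F)$ is the set of vertices with a neighbor in $F$.
\item $\sigma_t\in\{-1,1\}^V$ is the coloring on day $t$, with $1$ for Red. The lead is $M_t=\sum_v\sigma_t(v)$.
\item $h_t=A\sigma_t$ is the \emph{field}, and $g_t=h_t+\sigma_t/2$. Thus $\sigma_{t+1}(v)$ is the sign of $g_t(v)$, and $|g_t(v)|\ge1/2$.
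\item The \emph{history} of $v$ on day $t$ is the word $(\sigma_0(v),\dots,\sigma_t(v))$.
\item A vertex $v$ is \emph{critical} on day $t$ if $-2<g_t(v)<0$. Such a vertex belongs to $Z_t=\{v:|h_t(v)|\le4\}$.
\item $f_t=\min\{d^{t/2},n/\sqrt d\}$.
\end{itemize}
The process is monotone: $\sigma_0\le\sigma_0'$ implies $\sigma_t\le\sigma_t'$ for all $t$.

Call $G$ \emph{good} if its degrees lie in $[d/3,3d]$ and $\|A-P\|\le7\sqrt d$. By Chernoff's bound and Theorem \ref{thm:bvh}, this has probability $1-o(1)$. A good graph satisfies
\begin{equation}\label{eq:spec}
\Big\|A-\frac dnJ\Big\|\le\lambda:=(K+7)\sqrt d.
\end{equation}
Put $\ell=10\lambda n/d$, and call day $t$ \emph{balanced} if $|M_t|\le\ell$.

The proof has three steps.
\begin{enumerate}
\item On a good graph, an unbalanced day leads to unanimity, and a change of color travels along chains of critical vertices.
\item Given the colorings so far, we can resample most edges at one vertex. This makes the vertex critical with probability of order $1/\sqrt d$.
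\item While the process is balanced, a constant fraction of the vertices each send chains to at least $cf_t$ vertices on day $t$.
\end{enumerate}

\subsection{Step 1 -- Good graphs}

In this subsection $G$ is a fixed good graph. We use only its degree bounds and \eqref{eq:spec}.

\begin{lemma}\label{lem:contract}
If $M_t>\ell$, then at most $n/100$ vertices are Blue on each later day, and Red wins by day $t+\lfloor\log_dn\rfloor+3$. The same holds with the colors exchanged if $M_t<-\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:spec}, $\|h_t-(dM_t/n)\one\|\le\lambda\sqrt n$. Since $dM_t/n>10\lambda$, at most $n/100$ vertices have $h_t\le0$. Let $B_s$ be the Blue camp on day $s$, and suppose $|B_s|\le n/100$. Each vertex of $B_{s+1}$ has at least $d/6$ neighbors in $B_s$. Applying \eqref{eq:spec} to $\one_{B_s}$ gives
\[
(d/6-d/100)^2|B_{s+1}|\le\lambda^2|B_s|.
\]
So the Blue camp is multiplied by at most $C/d$ each day. After $\lfloor\log_dn\rfloor+2$ such days it is empty.
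\end{proof}

\begin{lemma}\label{lem:expand}
Every $F\subseteq V$ satisfies $|\Gamma(F)|\ge c\min\{d|F|,n\}$.
\end{lemma}

\begin{proof}
The vector $A\one_F$ is supported on $\Gamma(F)$. Its entries sum to at least $d|F|/3$, and its norm is at most $d|F|/\sqrt n+\lambda\sqrt{|F|}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $B=2A+I$, $t\ge1$ and $\rho\ge1$. Let $\Lambda_0,\dots,\Lambda_{t-1}$ be diagonal matrices with entries in $[0,2]$ and trace at most $\rho n/\sqrt d$. Then
\[
\|B\Lambda_0B\Lambda_1\cdots B\Lambda_{t-1}\one\|\le C\rho^t\sqrt n\,d^{t/2}.
\]
\end{lemma}

\begin{proof}
We have $\|B-\frac{2d}nJ\|\le2\lambda+1$ and $\|\Lambda_s^{1/2}\one\|\le\sqrt{\rho n}\,d^{-1/4}$. Hence
\[
\|B\Lambda_0^{1/2}\|\le C\sqrt\rho\,d^{3/4},\qquad
\|\Lambda_s^{1/2}B\Lambda_{s+1}^{1/2}\|\le C\rho\sqrt d.
\]
Multiply the first bound, $t-1$ copies of the second, and the bound on $\|\Lambda_{t-1}^{1/2}\one\|$.
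\end{proof}

A \emph{chain} of length $t$ is a walk $v_0,v_1,\dots,v_t$ in $G$ such that $\sigma_0(v_0)=-1$ and $v_i$ is critical on day $i-1$ for $1\le i\le t$. Let $F_t(u)$ be the set of endpoints of the chains of length $t$ that start at $u$. Let $\sigma_0^u$ be the coloring $\sigma_0$ with $u$ set to Red.

\begin{lemma}\label{lem:chain}
Replacing $\sigma_0$ by $\sigma_0^u$ increases $M_t$ by at least $2|F_t(u)|$.
\end{lemma}

\begin{proof}
By monotonicity no vertex changes from Red to Blue. Along a chain from $u$, we claim that the color of $v_i$ on day $i$ changes from Blue to Red. This is clear for $i=0$. If it holds for $i-1$, then $g_{i-1}(v_i)$ increases by at least $2$. Since it was in $(-2,0)$, it changes sign.
\end{proof}

We can now state the main technical result. It holds for every initial coloring.

\begin{proposition}\label{prop:growth}
For every $t\ge0$ and $\gamma>0$ there is $\delta\in(0,1)$ such that, for large $n$ and every fixed $\sigma_0$, the following holds with probability at least $1-\gamma$. If $G$ is good and days $0,\dots,t$ are balanced, then
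\begin{enumerate}
\item[\textup{(a)}] each word in $\{-1,1\}^{t+1}$ is the history on day $t$ of at least $\delta n$ vertices;
\item[\textup{(b)}] $|Z_t|\le\dfrac{n}{\delta\sqrt d}$ and $\displaystyle\sum_v\frac1{|g_t(v)|}\le\frac{n\log n}{\delta\sqrt d}$;
\item[\textup{(c)}] at least $\delta n$ vertices $u$ satisfy $|F_{t+1}(u)|\ge\delta f_{t+1}$.
\end{enumerate}
\end{proposition}

\subsection{Step 2 -- Resampling one vertex}\label{sec:resample}

Fix $\sigma_0$, a day $t\ge0$, an integer $r\in\{t-1,t\}$ and a vertex $w$. Call $u\ne w$ \emph{free} if
\[
\Big|\sum_{v\ne w}A_{uv}\sigma_s(v)\Big|\ge4\qquad\text{for all }0\le s\le r.
\]
Let $\G_w$ be the $\sigma$-field generated by the colorings $\sigma_0,\dots,\sigma_t$, the entries $A_{uv}$ with $u,v\ne w$, and the entries $A_{uw}$ with $u$ not free. The set of free vertices is $\G_w$-measurable.

Given $\G_w$, we regard $\sigma_0,\dots,\sigma_t$ as frozen, and we view $h_s$ and $g_s$ as functions of the remaining edges. Let $\Pr^*$ be the law under which the edges $uw$, for free $u$, appear independently with probabilities $p_{uw}$. Let
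\[
\C_w=\{\sigma_{s+1}(w)g_s(w)>0\text{ for all }0\le s<t\}.
\]

\begin{lemma}\label{lem:law}
Given $\G_w$, the remaining edges have law $\Pr^*(\,\cdot\mid\C_w)$. If $r=t$, then for each $u\ne w$ the $\sigma$-field $\G_w$ determines $\sigma_{t+1}(u)$ and the days $s\le t$ on which $u$ is critical. If there is such a day, it also determines all edges at $u$.
\end{lemma}

\begin{proof}
The frozen colorings are the true ones exactly when $\sigma_{s+1}(v)g_s(v)>0$ for all $v$ and all $s<t$. If $u\ne w$ is not free, all edges at $u$ are known. If $u$ is free and $s\le r$, then $|g_s(u)|\ge5/2$ and the sign of $g_s(u)$ does not depend on $A_{uw}$. So the only conditions that involve the remaining edges are those at $w$. The same two observations give the other claims.
\end{proof}

For a word $b=(b_0,\dots,b_t)$, let $N_b$ be the number of free neighbors of $w$ with history $b$. Under $\Pr^*$ the $N_b$ are independent. Let $\mu_b$ and $\nu_b\le2d$ be their means and variances, and let $m_s$ be the $\Pr^*$-mean of $h_s(w)$. Then
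\begin{equation}\label{eq:field}
h_s(w)=m_s+\sum_bb_s(N_b-\mu_b)\qquad(0\le s\le t).
\end{equation}
Given constants $\alpha,R>0$, call $w$ \emph{spread} if $\nu_b\ge\alpha d$ for all $b$, and \emph{centered} if $|m_s|\le R\sqrt d$ for all $s\le t$. Both events are $\G_w$-measurable.

Let $b^+$ be the all-Red word, and let $b^{(s)}$ be the word whose only Blue letter is in position $s$. Put $N=N_{b^+}+N_{b^{(t)}}$ and $\mu=\mu_{b^+}+\mu_{b^{(t)}}$.

\begin{lemma}\label{lem:local}
Suppose that $w$ is spread.
\begin{enumerate}
\item[\textup{(i)}] For every integer $j$, we have $\Pr(h_t(w)=j,\ |N-\mu|\le\alpha d/2\mid\G_w)\le C/\sqrt d$.
\item[\textup{(ii)}] If $w$ is also centered, then $\Pr(\sigma_{t+1}(w)=\xi\mid\G_w)\ge c$ for each $\xi=\pm1$, and
\[
\Pr(w\text{ is critical on day $t$ and on no earlier day}\mid\G_w)\ge c/\sqrt d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition further on $N$, with $|N-\mu|\le\alpha d/2$, and on $N_b$ for all $b\ne b^+,b^{(t)}$. This determines $h_s(w)$ for $s<t$, so it determines whether $\C_w$ holds. It also determines $h_t(w)-2N_{b^+}$. It therefore suffices to bound the atoms of $N_{b^+}$ given $N$ under $\Pr^*$.

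Multiply the odds of every edge counted by $N$ by $e^z$, where $|z|\le1$. This does not change the conditional law given $N$, and it changes each variance by a factor between $1/e$ and $e$. The derivative in $z$ of the mean of $N$ is the variance of $N$, which is at least $2\alpha d/e$. So we can choose $z$ to make the mean equal to the given value of $N$. By Theorem \ref{thm:llt}, that value then has probability at least $c/\sqrt d$, while each value of the pair $(N_{b^+},N_{b^{(t)}})$ has probability at most $C/d$. The ratio is at most $C/\sqrt d$.

(ii) Let $q=2^{t+1}$ and $L=\lceil(R+q)\sqrt d\rceil$. There are at least $d^{q/2}$ integer vectors $(n_b)$ with $|n_b-\mu_b|\le\sqrt d$ for all $b$. For each of them, all the fields \eqref{eq:field} have absolute value at most $L$.

An \emph{$s$-move} adds $1$ to $n_{b^+}$ and subtracts $1$ from $n_{b^{(s)}}$. It raises $h_s(w)$ by $2$ and leaves the other fields unchanged. We also allow a negative number of moves. For each $s<t$, apply $\sigma_{s+1}(w)L$ moves of type $s$. Then $\C_w$ holds, and $w$ is not critical before day $t$. For the first claim, apply $\xi L$ moves of type $t$. For the second, apply the unique number of $t$-moves that puts $g_t(w)$ in $(-2,0)$; this number lies in $[-L,L]$.

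All resulting vectors are within $O(\sqrt d)$ of $(\mu_b)$, so each has $\Pr^*$-probability at least $cd^{-q/2}$ by Theorem \ref{thm:llt}. In the first case they are distinct. In the second, each arises at most $2L+1$ times. This proves both bounds under $\Pr^*$ for events contained in $\C_w$. Conditioning on $\C_w$ can only increase their probabilities.
\end{proof}

We next show that Lemma \ref{lem:local} applies to most vertices. The quantities $N_b,\mu_b,m_s$ now vary with $w$.

\begin{lemma}\label{lem:typical}
Suppose that $G$ is good and days $0,\dots,t$ are balanced. Suppose also that each word is the history on day $t$ of at least $\delta n$ vertices, and that $|Z_s|=O(n/\sqrt d)$ for $s\le r$. Take $\alpha=\eta\delta/4$. Then all but $O(n/d)$ vertices are spread and satisfy $|N-\mu|\le\alpha d/2$. All but $Cn/R^2$ vertices are centered, where $C$ does not depend on $R$.
\end{lemma}

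\begin{proof}
Let $Z=\bigcup_{0\le s\le r}Z_s$, and let $U_b$ be the set of vertices outside $Z$ with history $b$. Then $|U_b|\ge\delta n/2$. For any $w$, the set of free vertices with history $b$ contains $U_b\setminus\{w\}$ and is contained in $U_b\cup Z$.

It follows that $\nu_b\ge(W\one_{U_b})(w)$. By (S), the vector $W\one_{U_b}$ is within distance $K\sqrt{dn}$ of a constant vector with entries at least $2\alpha d$. So only $O(n/d)$ vertices fail to be spread.

It also follows that
\[
|N_b-\mu_b|\le\big|((A-P)\one_{U_b})(w)\big|+((A+P)\one_Z)(w).
\]
Here $\|(A-P)\one_{U_b}\|\le7\sqrt{dn}$, and
\[
\|(A+P)\one_Z\|\le2d|Z|/\sqrt n+2\lambda\sqrt{|Z|}=O(\sqrt{dn}).
\]
Hence $\sum_w(N_b-\mu_b)^2=O(dn)$, and $|N-\mu|>\alpha d/2$ for only $O(n/d)$ vertices.

Finally, on a balanced day $\|h_s\|\le d\ell/\sqrt n+\lambda\sqrt n=11\lambda\sqrt n$. So \eqref{eq:field} gives $\sum_wm_s^2=O(dn)$, which proves the last claim.
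\end{proof}

\subsection{Step 3 -- Proof of Proposition \ref{prop:growth}}\label{sec:growth}

We use induction on $t$. Part (a) holds for $t=0$, since $\ell\le n/3$. Assume (a) for day $t$, and (b) and (c) for all earlier days. We prove (b) for day $t$, then (a) for day $t+1$, then (c) for day $t$.

At each stage, $\Omega$ denotes the event that $G$ is good, days $0,\dots,t$ are balanced, and all conclusions obtained so far hold with their chosen constants. It suffices to show that, with a small enough new constant, the probability that $\Omega$ holds and the next conclusion fails is as small as we wish. We choose $\alpha$ as in Lemma \ref{lem:typical}.

\medskip
\emph{Part \textup{(b)}.} Take $r=t-1$. Let $S$ be the set of spread vertices with $|N-\mu|\le\alpha d/2$. Note that $1/|g_t(w)|\le2/\max\{1,|h_t(w)|\}$. Summing Lemma \ref{lem:local}(i) over $w$ and $j$ gives
\[
\E|S\cap Z_t|\le\frac{Cn}{\sqrt d},\qquad
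\E\sum_{w\in S}\frac1{|g_t(w)|}\le\frac{Cn\log n}{\sqrt d}.
\]
On $\Omega$ we have $|V\setminus S|=O(n/\sqrt d)$ by Lemma \ref{lem:typical}. Markov's inequality now gives (b).

\medskip
From here on we take $r=t$, which (b) allows. Both remaining parts use the same counting argument. Suppose that $I_w\in\G_w$, that $\Pr(E_w\mid\G_w)\ge\pi$ on $I_w$, and that at most $y+1$ of the events $I_w\cap E_w$ can occur together. Then $\pi\sum_w\Pr(I_w)\le y+1$. So for any $\beta>0$,
\begin{equation}\label{eq:count}
\Pr(\text{at least $\beta n/2$ of the events $I_w$ occur})\le\frac{2(y+1)}{\pi\beta n}.
\end{equation}

\medskip
\emph{Part \textup{(a)} for day $t+1$.} Fix a word $b$ of length $t+1$ and a sign $\xi$. On $\Omega$, at least $\beta n$ vertices have history $b$, for some constant $\beta>0$. Choose $R$ so that on $\Omega$ at most $\beta n/4$ vertices fail to be centered.

Let $I_w$ be the event that $w$ has history $b$, that $w$ is spread and centered, and that at most $y$ vertices other than $w$ have history $(b,\xi)$ on day $t+1$. By Lemma \ref{lem:law}, $I_w\in\G_w$. Let $E_w=\{\sigma_{t+1}(w)=\xi\}$. At most $y+1$ of the events $I_w\cap E_w$ can occur together, and Lemma \ref{lem:local}(ii) gives $\pi=c$.

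If $\Omega$ holds and at most $y$ vertices have history $(b,\xi)$, then at least $\beta n/2$ of the $I_w$ occur. By \eqref{eq:count}, this has arbitrarily small probability when $y$ is a small enough constant times $n$.

\medskip
\emph{Part \textup{(c)}.} Define
\[
Q(w)=\{u:w\in\Gamma(F_t(u))\},\qquad q_t=\min\{d^{t/2+1},n\}=\sqrt d\,f_{t+1}.
\]
Directly from the definition of a chain,
\begin{equation}\label{eq:double}
\sum_u|F_{t+1}(u)|=\sum_{w\text{ critical on day }t}|Q(w)|.
\end{equation}
Let $\Lambda_s$ be the diagonal indicator matrix of $Z_s$. We will twice use the following consequence of the Cauchy--Schwarz inequality: if $n$ nonnegative numbers have sum at least $cnx$ and sum of squares at most $Cnx^2$, then at least $c^2n/(4C)$ of them are at least $cx/2$.

Suppose first that $t\ge1$. On $\Omega$, part (c) for day $t-1$ and Lemma \ref{lem:expand} give
\[
\sum_w|Q(w)|=\sum_u|\Gamma(F_t(u))|\ge cn\min\{df_t,n\}=cnq_t.
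\]
Counting chains backwards from $w$, we get
\[
|Q(w)|\le(A\Lambda_{t-1}\cdots A\Lambda_0A\one)(w)\le3d\,(B\Lambda_{t-1}\cdots B\Lambda_0\one)(w).
\]
Lemma \ref{lem:walks} and the trivial bound $|Q(w)|\le n$ then give $\sum_w|Q(w)|^2\le Cnq_t^2$. Hence there is a constant $\beta>0$ such that, on $\Omega$, at least $\beta n$ vertices have $|Q(w)|\ge\beta q_t$. Choose $R$ so that on $\Omega$ at most $\beta n/4$ vertices fail to be centered.

Let $Y$ be the number of vertices $v$ that are critical on day $t$ and satisfy $|Q(v)|\ge\beta q_t$. We show that $Y$ is unlikely to be much smaller than $n/\sqrt d$.

Define $Q^w(v)$ like $Q(v)$, but using only chains with $v_1,\dots,v_t\ne w$. Then $Q^w(v)\subseteq Q(v)$, with equality for all $v$ if $w$ is not critical before day $t$. Every edge of such a chain, and also the edge $v_tv$, has an endpoint other than $w$ that is critical on some day before $t$. By Lemma \ref{lem:law}, $Q^w(v)$ is therefore $\G_w$-measurable for every $v$.

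Let $I_w\in\G_w$ be the event that
\begin{itemize}
\item $w$ is spread and centered, and $|Q^w(w)|\ge\beta q_t$;
\item at most $y$ vertices $v\ne w$ are critical on day $t$ and have $|Q^w(v)|\ge\beta q_t$.
\end{itemize}
Let $E_w$ be the event that $w$ is critical on day $t$ and on no earlier day. On $I_w\cap E_w$ we have $Q^w=Q$, so $w$ is counted by $Y$ and $Y\le y+1$. Thus at most $y+1$ of these events can occur together. Lemma \ref{lem:local}(ii) gives $\pi=c/\sqrt d$.

If $\Omega$ holds and $Y\le y$, then $I_w$ holds for every spread and centered $w\notin\bigcup_{s<t}Z_s$ with $|Q(w)|\ge\beta q_t$. There are at least $\beta n/2$ such vertices. By \eqref{eq:count}, this has arbitrarily small probability when $y$ is a small enough constant times $n/\sqrt d$.

For $t=0$, run the same argument with $\beta=1/6$ and with all conditions on $Q$ and $Q^w$ omitted. They are not needed, because a vertex $w$ that is critical on day $0$ has $|Q(w)|\ge d/6=\beta q_0$ Blue neighbors.

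In both cases, outside an event of arbitrarily small probability, \eqref{eq:double} gives
\[
\sum_u|F_{t+1}(u)|\ge y\beta q_t\ge cnf_{t+1}
\]
on $\Omega$. We also have $|F_{t+1}(u)|\le(B\Lambda_0\cdots B\Lambda_t\one)(u)$ and $|F_{t+1}(u)|\le|Z_t|$. By Lemma \ref{lem:walks} and (b), it follows that $\sum_u|F_{t+1}(u)|^2\le Cnf_{t+1}^2$. The Cauchy--Schwarz bound above now gives (c). \qed

\subsection{Completing the proof of Theorem \ref{thm:main}}

Fix a bounded integer $T\ge1$ and $\gamma>0$. Let $\delta$ be given by Proposition \ref{prop:growth} for day $T-1$. Let $\mathcal B_T$ be the event that $G$ is good and days $0,\dots,T$ are balanced.

Let $\Phi(\sigma_0)$ be $M_T$ truncated to the interval $[-2\ell,2\ell]$, and put $D_u=\Phi(\sigma_0^u)-\Phi(\sigma_0)\ge0$. Let $X$ be the set of vertices that tossed a coin. Given $G$ and $X$, each $u\in X$ satisfies $\E D_u=\E[\Phi\,\sigma_0(u)]$. By the Cauchy--Schwarz inequality,
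\[
\E\sum_{u\in X}D_u=\E\Big[\Phi\sum_{u\in X}\sigma_0(u)\Big]\le2\ell\sqrt k.
\]
Given $G$ and $\sigma_0$, each vertex lies in $X$ with probability at least $k/(2n)$. So
\[
\E\sum_{u\in V}D_u\le4\ell n/\sqrt k.
\]

On the other hand, suppose that $\mathcal B_T$ holds, together with part (c) of Proposition \ref{prop:growth} for day $T-1$. Then $|M_T|\le\ell$. Since $f_T\le\ell$, Lemma \ref{lem:chain} shows that $D_u\ge\delta f_T$ for at least $\delta n$ vertices $u$. Comparing the two bounds, we obtain
\begin{equation}\label{eq:exit}
\Pr(\mathcal B_T)\le\gamma+\frac{4\ell}{\delta^2f_T\sqrt k}.
\end{equation}

Recall that $\ell=O(n/\sqrt d)$. For $T=\lceil2\log_dn\rceil$ we have $f_T=n/\sqrt d$, so the last term in \eqref{eq:exit} is $O(k^{-1/2})$. For $k=n$ and $T=\lceil\log_dn\rceil$ we have $f_T\ge\sqrt n$, so it is $O(d^{-1/2})$. Since $\gamma$ is arbitrary, $\Pr(\mathcal B_T)=o(1)$ in both cases. Thus, with probability $1-o(1)$, the graph is good and some day up to $T$ is unbalanced. Lemma \ref{lem:contract} finishes the proof. \qed

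\section{Proof of Theorem \ref{thm:winner}}\label{sec:winner}

The idea is that a bias $\theta$ moves $M_t$ by about $\theta nd^{t/2}$, while the fluctuations of $M_t$ are only about $\sqrt n\,d^{t/2}$. Write $\Pr_\theta$ for the law with bias $\theta$. By monotonicity it suffices to treat $\theta_0=n^{-1/2}(\log n)^{5+1/\eps}$.

Let $T$ be the least integer with $d^{T/2}\ge\sqrt{n/d}\,\log n$. Then $T\ge1$ and $d^{T/2}\le\sqrt n\log n$. Hence
\begin{equation}\label{eq:T}
T\le\log_dn+1,\qquad f_t\ge d^{t/2}/\log n\quad\text{for }t\le T.
\end{equation}
The coloring with bias $\theta_0$ arises from the all-Red coloring as in Theorem \ref{thm:main}, with $k=(1-\theta_0)n$. So \eqref{eq:exit} gives $\Pr_{\theta_0}(\mathcal B_T)=o(1)$. Let $\mathcal L_t$ be the event that $G$ is good and $M_s<-\ell$ for some $s\le t$. By Lemma \ref{lem:contract}, it remains to show that $\Pr_{\theta_0}(\mathcal L_T)=o(1)$.

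Suppose not. Put $\theta^{(t)}=\theta_0(T+t)/(2T)$. Pass to a subsequence along which $T$ is constant, each $\Pr_{\theta^{(t)}}(\mathcal L_t)$ converges to a limit $a_t$, and $a_T>0$. Chebyshev's inequality gives $a_0=0$. Let $t\ge1$ be least with $a_t>0$, and let $\theta\in[\theta^{(t-1)},\theta^{(t)}]$. All bounds below are uniform in $\theta$.

By monotonicity, $\Pr_\theta(\mathcal L_t\setminus\mathcal L_{t-1})\ge a_t-o(1)$. On this event $M_t<-\ell$. By Lemma \ref{lem:contract}, no earlier day can have $M_s>\ell$, so days $0,\dots,t-1$ are balanced.

For a fixed graph, the set $\mathcal A$ of initial colorings with $M_t\ge0$ has probability at least $1/2$, by symmetry and monotonicity. We apply Theorem \ref{thm:tal} to $\mathcal A$, and Proposition \ref{prop:growth} to days $0,\dots,t-1$. This yields a constant $\delta>0$ such that, with probability at least $a_t/2$, all of the following hold:
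\begin{enumerate}
\item $G$ is good and $M_t<0$;
\item $\sum_v1/|g_s(v)|\le n\log n/(\delta\sqrt d)$ for all $s<t$;
\item at least $\delta n$ vertices $u$ have $|F_t(u)|\ge\delta f_t$;
\item for every nonnegative vector $x$, some $\sigma_0'\in\mathcal A$ differs from $\sigma_0$ on a set of total $x$-weight at most $\|x\|\log n$.
\end{enumerate}

We first show that $M_t$ is not very negative on this event. Let $\Lambda_s$ now be the diagonal matrix with entries $1/|g_s(v)|$, and take
\[
x=B\Lambda_0B\Lambda_1\cdots B\Lambda_{t-1}\one.
\]
By (2) and Lemma \ref{lem:walks}, $\|x\|\le C(\log n)^t\sqrt n\,d^{t/2}$. Take $\sigma_0'$ from (4), and let $S_s$ be the set where the two processes differ on day $s$. If $v\in S_{s+1}$, then $g_s(v)$ and $g_s'(v)$ have opposite signs, so
\[
|g_s(v)|\le|g_s(v)-g'_s(v)|\le(B\one_{S_s})(v).
\]
Thus $\one_{S_{s+1}}\le\Lambda_sB\one_{S_s}$ entrywise. Iterating gives $|S_t|\le\langle x,\one_{S_0}\rangle\le\|x\|\log n$. Since $\sigma_0'\in\mathcal A$,
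\[
0>M_t\ge-2|S_t|\ge-H,\qquad\text{where }H=\sqrt n\,d^{t/2}(\log n)^{t+2}.
\]

Now let $\Phi$ be $M_t$ truncated to $[-H,H]$. On the same event, (3) and Lemma \ref{lem:chain} give $\Phi(\sigma_0^u)-\Phi(\sigma_0)\ge\delta f_t$ for at least $\delta n$ vertices $u$. Differentiating the product measure and using \eqref{eq:T}, we get
\[
\frac{\mathrm d}{\mathrm d\theta}\E_\theta\Phi\ge\frac12\,\E_\theta\sum_u\big(\Phi(\sigma_0^u)-\Phi(\sigma_0)\big)\ge\frac{cn\,d^{t/2}}{\log n}.
\]
Integrate over $[\theta^{(t-1)},\theta^{(t)}]$, an interval of length $\theta_0/(2T)$. As $|\Phi|\le H$, we conclude that $\theta_0\le Cn^{-1/2}(\log n)^{T+3}$. This is false, because $T\le1+1/\eps$. \qed

\section{Random regular graphs: proof of Theorem \ref{thm:regular}}\label{sec:regular}

Now call $G$ good if \eqref{eq:spec} holds with $\lambda$ a large constant times $\sqrt d$. By Theorem \ref{thm:cgj} this has probability $1-o(1)$. Apart from this estimate, the independence of the edges was used only in Step 2. So it suffices to give substitutes for Lemmas \ref{lem:law}, \ref{lem:local} and \ref{lem:typical}.

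\subsection{Switchings}

Independently for each vertex $w$, choose a uniformly random ordering $x_1,\dots,x_d$ of its neighbors and independent uniformly random directed edges $(y_1,z_1),\dots,(y_d,z_d)$ of $G$. For fixed $w$, the pair consisting of $G$ and these data is uniformly distributed on a finite set.

Call an index $i$ \emph{admissible} if $w,x_i,y_i,z_i$ are distinct, $wy_i$ and $x_iz_i$ are not edges, and the triple $\{x_i,y_i,z_i\}$ is disjoint from all the other triples. \emph{Switching} an admissible index replaces the edges $wx_i,y_iz_i$ by $wy_i,x_iz_i$, and exchanges the names $x_i$ and $y_i$. These switchings are commuting involutions that preserve the set of admissible indices. Switching $i$ affects only the edges at $w,x_i,y_i,z_i$.

Fix $t$ and $r\in\{t-1,t\}$, and freeze $\sigma_0,\dots,\sigma_t$. Call $i$ \emph{free} if it is admissible and each $u\in\{x_i,y_i,z_i\}$ has $|h_s(u)|\ge3$ for all $0\le s\le r$, both before and after switching $i$. The set of free indices is preserved by all the switchings.

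Let $\G_w$ be generated by the frozen colorings and the orbit under the free switchings. Let $\Pr^*$ be the uniform law on this orbit. A vertex in a free triple is never critical on a day $s\le r$, and the sign of its $g_s$ is constant on the orbit. Every other vertex except $w$ keeps all its edges. So Lemma \ref{lem:law} holds, with the same proof.

\subsection{The local estimates}

Let $m_s$ be the $\Pr^*$-mean of $h_s(w)$. Then
\begin{equation}\label{eq:regfield}
h_s(w)=m_s+\frac12\sum_{i\text{ free}}\big(\sigma_s(x_i)-\sigma_s(y_i)\big).
\end{equation}
Group the free indices by the unordered pair $\{b,b'\}$ of histories of $x_i$ and $y_i$. Groups with $b=b'$ contribute nothing. In each other group, fix one of its two words and count the indices for which $x_i$ has that history. Under $\Pr^*$ these counts are independent binomials with parameter $1/2$. Call $w$ \emph{spread} if every group with $b\ne b'$ has at least $\alpha d$ members, and define \emph{centered} as before.

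The count in the group $\{b^+,b^{(t)}\}$ does not affect $\C_w$, and changing it by one changes $h_t(w)$ by $2$. So a spread vertex satisfies $\Pr(h_t(w)=j\mid\G_w)\le C/\sqrt d$. This is Lemma \ref{lem:local}(i), with no condition on $N$.

The proof of Lemma \ref{lem:local}(ii) applies to the vector of group counts. Here $q$ is the number of groups with $b\ne b'$, we take $L=\lceil(R+2q)\sqrt d\rceil$, and an $s$-move changes the count in the group $\{b^+,b^{(s)}\}$ by one.

\subsection{Typical vertices}

Condition on a graph that satisfies the hypotheses of Lemma \ref{lem:typical}, and let $Z=\bigcup_{0\le s\le r}Z_s$. Each $y_i$ and each $z_i$ is a uniformly random vertex. So an index fails to be admissible with probability $O(d/n)$. An admissible index is free if its triple avoids $Z$, since a switching changes each field by at most $2$. Hence the number $e_w$ of indices at $w$ that are not free satisfies
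\[
\E\sum_we_w\le3d|Z|+O(d^2)=O(n\sqrt d).
\]
The last step is where we use $d\le n^{2/3}$.

By \eqref{eq:spec}, all but $O(n/d)$ vertices have at least $\delta d/2$ neighbors of each history. Each $y_i$ has any given history with probability at least $\delta$, independently. By Chernoff's bound, such a vertex has at least $\delta^2d/4$ indices for each pair of histories, with probability $1-e^{-cd}$. It is then spread with $\alpha=\delta^2/8$, unless $e_w>\alpha d$. So the expected number of vertices that are not spread is $O(n/\sqrt d)$.

Next, \eqref{eq:regfield} and the identity $\sum_i\sigma_s(x_i)=h_s(w)$ give
\[
|m_s|\le2|h_s(w)|+\Big|\sum_{i=1}^d\sigma_s(y_i)\Big|+e_w.
\]
On a balanced day, $\|h_s\|=O(\sqrt{dn})$, and the middle term has expectation at most $d\ell/n+\sqrt d=O(\sqrt d)$. So $\E\sum_w|m_s|=O(n\sqrt d)$.

By Markov's inequality, outside an event of arbitrarily small probability, all but $O(n/\sqrt d)$ vertices are spread and all but $O(n/R)$ are centered. This is all that Section \ref{sec:growth} uses from Lemma \ref{lem:typical}. So Proposition \ref{prop:growth} holds for random regular graphs, and both theorems follow from it as before. \qed

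\appendix

\section{Results from probability}\label{sec:tools}

\begin{theorem}[{\cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{thm:bvh}
Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, have mean zero, and are at most $1$ in absolute value. Let $s^2=\max_u\sum_v\E X_{uv}^2$. Then, for an absolute constant $c>0$ and all $x\ge0$,
\[
\Pr(\|X\|\ge4s+x)\le ne^{-cx^2}.
\]
\end{theorem}

We apply this with $X=A-P$, $s^2\le2d$ and $x=\sqrt d$.

\begin{theorem}[Local limit theorem; see \cite{Pitman}]\label{thm:llt}
Let $S$ be a sum of independent Bernoulli variables, with mean $\mu$ and variance $\nu>0$. Then, for an absolute constant $C$ and every integer $j$,
\[
\Big|\Pr(S=j)-\frac{e^{-(j-\mu)^2/(2\nu)}}{\sqrt{2\pi\nu}}\Big|\le\frac C\nu.
\]
\end{theorem}

\begin{theorem}[Convex distance inequality \cite{Talagrand}]\label{thm:tal}
Let $\sigma\in\{-1,1\}^n$ have independent coordinates, and let $\Pr(\sigma\in\mathcal A)\ge1/2$. With probability at least $1-2e^{-s^2/4}$, the following holds: for every $x\in[0,\infty)^n$ there is $\sigma'\in\mathcal A$ with
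\[
\sum_{u:\,\sigma(u)\ne\sigma'(u)}x_u\le s\|x\|.
\]
\end{theorem}

\begin{theorem}[\cite{CGJ}]\label{thm:cgj}
There is a constant $C$ such that, for $d\le n^{2/3}$, the adjacency matrix of a uniformly random $d$-regular graph satisfies $\|A-\frac dnJ\|\le C\sqrt d$ with probability $1-o(1)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BvH} A.~S. Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. 44 (2016).

\bibitem{BHY} R.~Bauerschmidt, J.~Huang and H.-T. Yau, \emph{Local Kesten--McKay law for random regular graphs}, Comm. Math. Phys. 369 (2019).

\bibitem{BCOTT} I.~Benjamini, S.-O. Chan, R.~O'Donnell, O.~Tamuz and L.-Y. Tan, \emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs}, Stochastic Process. Appl. 126 (2016).

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms 22 (2003).

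\bibitem{CKLT} D.~Chakraborti, J.~H. Kim, J.~Lee and T.~Tran, \emph{Majority dynamics on sparse random graphs}, Random Structures Algorithms 63 (2023).

\bibitem{CGJ} N.~Cook, L.~Goldstein and T.~Johnson, \emph{Size biased couplings and the spectral gap for random regular graphs}, Ann. Probab. 46 (2018).

\bibitem{FKM} N.~Fountoulakis, M.~Kang and T.~Makai, \emph{Resolution of a conjecture on majority dynamics: rapid stabilization in dense random graphs}, Random Structures Algorithms 57 (2020).

\bibitem{GS} G.~Goel and A.~Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.

\bibitem{Jaffe} S.~Jaffe, \emph{A new bound in majority dynamics on random graphs}, arXiv:2503.14401.

\bibitem{KM} Y.~Kanoria and A.~Montanari, \emph{Majority dynamics on trees and the dynamic cavity method}, Ann. Appl. Probab. 21 (2011).

\bibitem{KT} J.~H. Kim and B.~Tran, \emph{A new density limit for unanimity in majority dynamics on random graphs}, arXiv:2503.07447.

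\bibitem{MNT} E.~Mossel, J.~Neeman and O.~Tamuz, \emph{Majority dynamics and aggregation of information in social networks}, Auton. Agents Multi-Agent Syst. 28 (2014).

\bibitem{Pitman} J.~Pitman, \emph{Probabilistic bounds on the coefficients of polynomials with only real zeros}, J. Combin. Theory Ser. A 77 (1997).

\bibitem{Shang} Y.~Shang, \emph{A note on the majority dynamics in inhomogeneous random graphs}, Results Math. 76 (2021).

\bibitem{Talagrand} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995).

\bibitem{TVdense} L.~Tran and V.~Vu, \emph{Reaching a consensus on random networks: the power of few}, APPROX/RANDOM 2020.

\bibitem{TVsparse} B.~Tran and V.~Vu, \emph{The ``Power of Few'' phenomenon: the sparse case}, arXiv:2302.05605.

\bibitem{Zehmakan} A.~N. Zehmakan, \emph{Opinion forming in Erd\H os--R\'enyi random graph and expanders}, Discrete Appl. Math. 277 (2020).

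\end{thebibliography}

\end{document}
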